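\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[american]{babel}

\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Part}{\mathbf{P}_k}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{\bf Generic complementarity in \\ classical dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two finite partitions of a classical phase space are complementary if no non-trivial event can be decided
from each of their two symbolic records. For every invertible ergodic system it is shown that the events
which an arbitrary non-generating partition shares with a Baire-generic partition are exactly its events of
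zero entropy. Hence a generic pair of partitions is complementary if and only if the system is a K-system,
and in a K-system a partition is non-generating if and only if a generic partition is complementary to it.
For positive entropy it is also shown that the Hilbert space projections associated with $n$ generic
partitions generate the universal $\mathrm{C}^*$-algebra of $n$ projections. Related results in ergodic
theory and information theory are discussed.
\end{abstract}

\section{Introduction}
\label{intro}
A measurement with finitely many outcomes on a classical dynamical system $(X,\cB,\mu,\Phi)$ is described
by a partition $P$ of the phase space $X$. Repeating it at all times makes a $\sigma$-algebra
$\cB_P\subseteq\cB$ of events accessible, and $P$ is \emph{generating} if $\cB_P=\cB$. Beim Graben and
Atmanspacher \cite{GA06} call two partitions \emph{compatible} if $\cB_P=\cB_Q$, \emph{incompatible}
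otherwise, and \emph{complementary} if $\cB_P\cap\cB_Q$ is trivial. They observed that generators are always
compatible, exhibited a complementary pair for the identity map, and argued that incompatibility is to be
expected of partitions chosen \emph{ad hoc}. Consequences for entanglement and non-Boolean logic were
developed in \cite{GFA13,AG15}.

Failure to generate does not by itself imply complementarity, and these papers do not determine how common
complementary partitions are. The strongest result on this question known to us is a recent theorem of Weiss
\cite{Weiss25}. For a partition $Q$ that is generic in the sense of Baire category, $\cB_Q$ contains the
\emph{Pinsker algebra} $\Pi$, which consists of the events whose time evolution has zero entropy. This is a
lower bound for the overlap of two generic descriptions.

In this paper we prove the matching upper bound, and we do so with only one of the two partitions generic.
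For \emph{every} non-generating partition $P$ of an ergodic system and generic $Q$,
\[
\cB_P\cap\cB_Q=\cB_P\cap\Pi \,.
\]
This holds even if the entire record of $P$ misses only a single bit of the state. It follows that generic
pairs are compatible exactly in systems of zero entropy, and complementary exactly in K-systems, i.e.~when
$\Pi$ is trivial. We also relate complementary partitions to non-commuting operators. If the entropy is
positive, the projections onto the spaces $L^2(\cB_P)$ of generic partitions satisfy only those relations
which hold for all projections in Hilbert space.

Sections \ref{algebra} and \ref{parti} introduce the framework and the tools for modifying partitions.
Section \ref{access} describes what a generic partition makes accessible and how information is lost by
erasure. Section \ref{qm} recalls the quantum mechanical notions we need. The main result is derived in
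Sec.~\ref{main}, and its operator counterpart in Sec.~\ref{proj}. Examples follow in Sec.~\ref{example},
related work in Sec.~\ref{related}, and a summary in Sec.~\ref{summ}.

\section{Algebraic Framework}
\label{algebra}
Throughout, $(X,\cB,\mu)$ is a non-atomic standard probability space, and $\Phi$ is invertible, measure
preserving and ergodic. Sets and $\sigma$-algebras are understood modulo null sets. A \emph{factor} is a
$\sigma$-algebra $\cF\subseteq\cB$ with $\Phi\cF=\cF$. It determines an invariant algebra $L^\infty(\cF)$ of
observables. The conditional expectation $E_\cF$ is the orthogonal projection of $L^2(\mu)$ onto $L^2(\cF)$.

A \emph{partition} is a measurable map $Z$ from $X$ to a finite alphabet of size $|Z|$. We write
$Z_t=Z\circ\Phi^t$ and $Z_{[s,t)}=(Z_s,\dots,Z_{t-1})$. The variables $Z_t$ with $t<0$ generate the
$\sigma$-algebra $Z_{<0}$, and all $Z_t$ generate the factor $\cB_Z$, with projection $E_Z$. Shannon entropy
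and mutual information, in natural units, are denoted by $H$ and $I$. A subscript, as in $H_B$, indicates
that the measure is conditioned on the event $B$.

The entropy rate of $Z$ given a factor $\cC$ is $h(Z|\cC)=H(Z_0|Z_{<0}\vee\cC)$. The entropy $h(\cF)$ is the
supremum of $h(Z)$ over $\cF$-measurable $Z$, and $h(\cF)=0$ if and only if $\cF\subseteq\Pi$. The addition
formulas
\begin{align}
h(Z\vee Z'|\cC)&=h(Z|\cC)+h(Z'|\cB_Z\vee\cC)\,, \label{add}\\
h(Z)&=h(\cG)+h(Z|\cG)\qquad\text{for factors }\cG\subseteq\cB_Z \label{abramov}
\end{align}
hold with or without ergodicity \cite{Down11}. The first implies $h(Z|\cC)\le h(Z'|\cC)+H(Z|Z')$ and
\begin{equation}
\label{cost}
0\le h(Z|\cC)-h(Z|\cC\vee\cB_{Z'})\le H(Z'|\cC)\,.
\end{equation}

We use three classical theorems \cite{Glasner03}. By \emph{Rokhlin's lemma}, a non-atomic factor contains,
for each $L$, a set $B$ such that $B,\Phi B,\dots,\Phi^{L-1}B$ are disjoint and have total measure at least
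$1-1/L$. We call this a \emph{tower} of height $L$ with base $B$. Each of its levels is again the base of
such a tower. A factor with an atom is finite and lies in $\Pi$. By \emph{Rokhlin's skew product theorem},
$(X,\mu)$ is, for any factor $\cF$, the product of the measure space of $\cF$ and a \emph{fiber}, which is
finite or non-atomic. If it is finite, then $h(Z|\cF)=0$ for all $Z$. By \emph{Sinai's theorem}, every finite
distribution of entropy less than $h(\cF)$ is the distribution of an $\cF$-measurable partition $R$ with
independent iterates $R_t$.

\section{Partitions and Symbolic Dynamics}
\label{parti}
Fix $k\ge2$. The partitions with alphabet $\{0,\dots,k-1\}$ form a complete separable metric space $\Part$
under $d(P,Q)=\mu(P\ne Q)$. A property is \emph{generic} in $\Part$, or in a finite power of $\Part$, if it
holds on a countable intersection of dense open sets.

As $Q'\to Q$, both $H(Q'|Q)$ and $H(Q|Q')$ tend to zero. Thus $h(Q)$ and $h(Z|\cB_Q)=h(Z\vee Q)-h(Q)$ are
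continuous in $Q$. Functions of finitely many $Q_t$ are dense in $L^2(\cB_Q)$, and therefore
\begin{equation}
\label{lsc}
E_{Q'}f\to f\quad\text{as }Q'\to Q,\qquad\text{for every }f\in L^2(\cB_Q)\,.
\end{equation}
In the strong operator topology, $Q\mapsto E_Q$ is a Borel map, being the limit of the continuous maps given
by conditioning on $Q_{[-t,t)}$. The projection onto the intersection of the ranges of two projections $e,f$
is the strong limit of $(ef)^n$. So conditions on such intersections define Borel sets of pairs $(P,Q)$.
By the Kuratowski--Ulam theorem \cite[8.41]{Kechris95}, such a condition holds for generic pairs if, for
generic $P$, it holds for generic $Q$.

Entropy rates can be read off at the base of a tower. Let $B$ be the base, $\beta\le1/L$ its measure, and
$\cC$ a factor. The chain rule and stationarity give
\[
\beta H_B(Z_{[0,L)}|Z_{<0}\vee\cC)=\sum_{j=0}^{L-1}\beta H_{\Phi^jB}(Z_0|Z_{<0}\vee\cC)\,.
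\]
Let $\Lambda$ be the partition into the levels and the remainder. The sum is
$H(Z_0|Z_{<0}\vee\cC\vee\Lambda)$ minus the contribution of the remainder, which lies between $0$ and
$L^{-1}\log|Z|$. Hence, without any use of ergodicity,
\begin{align}
\beta H_B(Z_{[0,L)}|Z_{<0}\vee\cC)&\le h(Z|\cC)\,, \label{up}\\
\beta H_B(Z_{[0,L)}|Z_{<0}\vee\cC)&\ge h(Z|\cC)-L^{-1}\log|Z|\qquad\text{if }B\in\cC\,. \label{low}
\end{align}

We also need the standard technique of \emph{writing a message} into a partition $Q$ (cf.~\cite{Weiss25}).
Take a tower of height $r\ge2$ and change $Q$ to $1$ on its base and its remainder. The resulting symbol
sequences contain no run of $r$ zeros. Let $S$ be a set whose return times are at least $s=r+2+2b$, and let
$c:S\to\{0,1\}^b$ be measurable, where $b=0$ is allowed. Beginning at each visit to $S$, overwrite $s$ symbols
by the word
\[
1\,0^r\,1\,c_1\,1\,c_2\,1\cdots c_b\,1\,.
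\]
In the partition $Q^*$ so obtained, the runs $0^r$ identify the visits to $S$. Thus
\begin{equation}
\label{write}
S\text{ and }c\text{ are }\cB_{Q^*}\text{-measurable},\qquad d(Q,Q^*)\le 2/r+s\,\mu(S)\,.
\end{equation}
We always fix a large $r$ first, and then make $s\,\mu(S)$ small.

\section{Epistemic Accessibility and Erasure}
\label{access}
A statistical state is \emph{epistemically accessible} with respect to $Q$ if its density is
$\cB_Q$-measurable \cite{GA06}. Two partitions are thus complementary when $\mu$ is the only state accessible
to both. We collect three facts about a single generic partition.

The first is the theorem of Weiss \cite{Weiss25} that \emph{$\Pi\subseteq\cB_Q$ for generic $Q$}. We include
the short argument. Let $Z$ be the indicator function of a set in $\Pi$, and $\eta>0$. The condition
$\|Z-E_QZ\|<\eta$ is open by \Eq{lsc}. Since $H(Z_{[0,L)})=o(L)$, Markov's inequality yields $b=o(L)$ and a
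list of at most $2^b$ words which contains $Z_{[0,L)}$ with probability $1-o(1)$. The same is true
conditionally on some level $S$ of a tower of height $L$. Write the position of the word in the list (or
anything, if it is not listed) as a message on $S$. Then $Q^*$ determines $Z$ outside a set of measure $o(1)$.
So the condition is also dense, and countably many choices of $Z$ and $\eta$ give the assertion.

Second, \emph{if $h(\cF)>0$, the partitions $Q$ with $h(\cF\cap\cB_Q)>0$ are dense}. Indeed, take a
non-constant binary $R$ in $\cF$ with independent iterates. Write the empty message on
$S=\{R_0=1,\ R_1=\dots=R_{L-1}=0\}$, with $L$ large. This set does not lie in $\Pi$, because independent
processes are K-systems. Taking $\cF=\cB$ and using continuity, we see that $h(Q)>0$ generically whenever
$h(\cB)>0$.

The third fact rests on Austin's theorem \cite{Austin18} that every ergodic system is the product of a
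Bernoulli shift and a system of arbitrarily small entropy. If $h(\cB)>0$, the Bernoulli shift can be taken
non-trivial. Bernoulli shifts of equal entropy are isomorphic \cite{Ornstein74}, so it is an infinite product
of non-trivial Bernoulli shifts. Truncating this product shows the following.
\begin{equation}
\label{spare}
\parbox{0.85\textwidth}{\it If $h(\cB)>0$, any finitely many partitions can be approximated arbitrarily well by
partitions measurable in one non-atomic factor $\cY$ which is independent of a factor $\cN$ with $h(\cN)>0$.}
\end{equation}
In particular, the open set of those $P$ for which $h(Z|\cB_P)>0$ for some $Z$ is dense. Hence, \emph{if
$h(\cB)>0$, a generic $P$ is non-generating and $\cB_P$ has a non-atomic fiber}.

To prove that events are \emph{not} accessible we need an inequality for erasures. On any probability space,
let $z=(z_1,\dots,z_m)$ be a random word over a finite alphabet and $v=(v_1,\dots,v_m)$ a random binary word.
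Let $z^v$ arise from $z$ by replacing $z_i$ with a fixed letter whenever $v_i=1$. For $0<p<1$ and a
$\sigma$-algebra $\cD$ put
\[
\Delta(z)=\sum_iH(z_i)-H(z)\,,\qquad
K(v|\cD)=-\Ex\log\prod_ip^{v_i}(1-p)^{1-v_i}-H(v|\cD)\,.
\]
Both are non-negative, the second being the mean relative entropy of the conditional law of $v$ with respect
to independent $p$-coins. Subadditivity of entropy and Pinsker's inequality give
\begin{equation}
\label{pinsker}
\sum_i\big\|\Ex(v_i|\cD)-p\big\|_2^2\le\tfrac12K(v|\cD)\,.
\end{equation}
We claim that \emph{for every $\sigma$-algebra $\cW$, with $K=K(v|z,\cW)$,}
\begin{equation}
\label{erasure}
I(z^v;\cW)\le(1-p)\big(I(z;\cW)+\Delta(z)\big)+K+c_0\sqrt{mK}\,,
\end{equation}
\emph{where $c_0$ depends only on the size of the alphabet.}

To see this, let $\varphi_i=-\log\Pr(z_i)$ and $\psi_i=-\log\Pr(z_i|z_1,\dots,z_{i-1},\cW)$ be the information
functions. Their second moments are at most the size of the alphabet, since $x\log^2x\le1$ on $[0,1]$. By the
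chain rule,
\[
I(z^v,v;\cW)=I(v;z,\cW)+H(z^v|v)+H(z|z^v,v,\cW)-H(z|\cW)\,.
\]
The first term is at most $K$, and $H(z|\cW)=\sum_i\Ex\psi_i$. Expand the two middle terms letter by letter,
and bound entropy by cross entropy on the events $v_i=0$ and $v_i=1$, respectively. This gives
\[
H(z^v|v)\le\sum_i\Ex[(1-v_i)\varphi_i]\,,\qquad H(z|z^v,v,\cW)\le\sum_i\Ex[v_i\psi_i]\,.
\]
Therefore $I(z^v;\cW)\le K+\sum_i\Ex[(1-v_i)(\varphi_i-\psi_i)]$. The function $\varphi_i-\psi_i$ is
determined by $z$ and $\cW$. By \Eq{pinsker} and the Cauchy--Schwarz inequality, replacing each $v_i$ by $p$
changes the sum by at most $c_0\sqrt{mK}$. Finally, $\sum_i\Ex(\varphi_i-\psi_i)=I(z;\cW)+\Delta(z)$, which
proves \Eq{erasure}.

The quantities just used remain small under conditioning. Let $\Theta$ be $\Delta(z)$, $K(v|\cD)$, or a
(conditional) mutual information, and let $\Lambda$ be a finite partition. Conditioning on $\Lambda$ lowers
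any entropy by an amount between $0$ and $\log|\Lambda|$. Hence
\begin{equation}
\label{cond}
\sum_{C\in\Lambda}\Pr(C)\,\Theta_C\le\Theta+\log|\Lambda|\,,
\end{equation}
and every term on the left is non-negative.

\section{Complementary Projections \\ in Quantum Mechanics}
\label{qm}
Two quantum observables are called complementary in \cite{GA06} if they have no common eigenstate. For
projections $e,f$ this says that the range and the kernel of $e$ both intersect the range and the kernel of
$f$ trivially, the situation analyzed by Halmos \cite{Halmos69}. Any two projections satisfy
$\|[e,f]\|\le1/2$. Equality holds for the spectral projections of two perpendicular components of a spin
$1/2$.

For a polynomial $w$ in $n$ non-commuting variables, let $\|w\|_*$ be the supremum of
$\|w(e_1,\dots,e_n)\|$ over all $n$-tuples of projections in separable Hilbert spaces. We call a tuple
\emph{universal} if it attains $\|w\|_*$ for every $w$. The unital $\mathrm{C}^*$-algebra which it generates
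is then the universal one, and it has a representation taking the tuple to any prescribed $n$ quantum
propositions.

For later use we show that \emph{$\|w\|_*$ is already the supremum over conditional expectations on finite
probability spaces}. The idea is Gaussian second quantization \cite{Janson97}. Let $e_1,\dots,e_n$ act on
$\mathfrak H$, and let $\xi(\psi)$, $\psi\in\mathfrak H$, be centered, jointly Gaussian real variables with
covariance $\mathrm{Re}\langle\psi|\psi'\rangle$. If $\Gamma_j$ is the $\sigma$-algebra generated by
$\xi(e_j\mathfrak H)$, then $\Ex(\xi(\psi)|\Gamma_j)=\xi(e_j\psi)$. The map
$\psi\mapsto(\xi(\psi)-\mathrm{i}\,\xi(\mathrm{i}\psi))/\sqrt2$ is thus a complex linear isometry intertwining
$e_j$ with $E_{\Gamma_j}$. So $w$ has at least as large a norm at $(E_{\Gamma_j})$ as at $(e_j)$.

By martingale convergence, each $E_{\Gamma_j}$ is a strong limit of conditional expectations onto finite
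algebras. With arbitrarily small loss we may use these instead, and test the norm on a simple function. This
function and the $n$ finite algebras generate the required finite space.

\section{Complementary Partitions \\ in Classical Systems}
\label{main}
Our main result is the following. \emph{Let $\cF\ne\cB$ be any factor. Then a generic $Q\in\Part$ satisfies}
\begin{equation}
\label{result}
\cF\cap\cB_Q=\cF\cap\Pi\,.
\end{equation}

The inclusion $\supseteq$ is Weiss's theorem, and the other inclusion is trivial if $h(\cF)=0$. So let
$h(\cF)>0$, and fix $Q\in\Part$ and $\varepsilon,\gamma>0$. We shall construct $Y\in\Part$ with
$d(Q,Y)<3\varepsilon$ such that
\begin{equation}
\label{goal}
h(\cF\cap\cB_{Q'})<\gamma\qquad\text{for all $Q'$ in a neighborhood of $Y$}.
\end{equation}
This inequality then holds on a dense open set. Taking $\gamma=1,1/2,1/3,\dots$ shows that the overlap
generically has zero entropy, which gives \Eq{result}.

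The idea is to erase a small fraction of the record of $Q$, but only when a switch invisible to $\cF$ is on.
Information shared with $\cF$ must be readable from the intact record and from the erased one alike.
Equation (\ref{erasure}) will show that there can be little of it.

\emph{Two copies of the system.} Since $\cF\ne\cB$, the fiber is non-trivial. Hence there is a switch
$D:X\to\{0,1\}$, independent of $\cF$, with $\kappa=\mu(D=0)\,\mu(D=1)>0$. Sinai's theorem provides a binary
$\cF$-measurable $R$ with independent iterates and $0<p=\mu(R=1)<\varepsilon$. Choose $\ell>1/\varepsilon$ so
large that
\begin{equation}
\label{delta}
\delta=\ell^{-1}H(Q_{[0,\ell)})-h(Q)<\gamma p\kappa/8\,.
\end{equation}
These data now stay fixed. We put $L=m(\ell+1)$, and all symbols $o(\cdot)$ refer to $m\to\infty$.

We work on $X\times X$ with the $\Phi\times\Phi$-invariant, possibly non-ergodic measure
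\[
\lambda(C\times C')=\int\mu(C|\cF)\,\mu(C'|\cF)\,d\mu\,.
\]
Objects defined on $X$ are evaluated at the first coordinate, or at the second if they carry a tilde. For
$\cF$-measurable objects the two versions agree almost everywhere. Moreover, $\tilde D$ is independent of the
whole first coordinate, and $D$ of the whole second coordinate. Put $A=(R,Q,\tilde Q)$ and
\[
a=A_{[0,L)}\,,\qquad v=R_{[0,m)}\,,\qquad u=Q_{[m,L)}\,,\qquad\tilde u=\tilde Q_{[m,L)}\,.
\]
We regard $u$ and $\tilde u$ as words of $m$ letters, each letter being a block of $\ell$ symbols. Erased
letters are replaced by $0^\ell$.

Since $H(A_{[0,t)})=t\,h(A)+o(t)$, we have $I(a;A_{<0})=H(a)-Lh(A)=o(L)$ and
\[
K(v|u,\tilde u)=I(v;u,\tilde u)\le I(A_{[0,m)};A_{[m,L)})=o(L)\,.
\]
Also $\Delta(\tilde u)\le\delta L$ by \Eq{delta}. Take a tower of height $L$ in $\cF$, and apply \Eq{cond} to
its levels and remainder. For each of these three quantities $\Theta$, the average over the levels is at most
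$2(\Theta+\log(L+1))$. At most a quarter of the levels exceed four times this bound. Hence some level
$B\in\cF$ satisfies
\begin{equation}
\label{base}
I_B(a;A_{<0})=o(L),\quad K_B(v|u,\tilde u)=o(L),\quad\Delta_B(\tilde u)\le8\delta L+o(L)\,.
\end{equation}
From now on we use the tower with base $B$, and write $\beta=\mu(B)$.

\emph{The modified partition.} Define $Y$ on $X$ by prescribing, on $B$, the word
\begin{equation}
\label{defY}
y=Y_{[0,L)}=\begin{cases}0^m\,u&\text{if }D=0\,,\\ 0^m\,u^v&\text{if }D=1\,,\end{cases}
\end{equation}
and by setting $Y=0$ outside the tower. By Eqs.~(\ref{pinsker}) and (\ref{base}), the mean of $\sum_iv_i$ on
$B$ is $mp+o(L)$. Thus $d(Q,Y)\le1/\ell+p+o(1)<3\varepsilon$ for large $m$.

Let $Q'$ be any partition in the neighborhood of $Y$ given by $H(Q'|Y)+H(Y|Q')<1/L$, and put
$\cG=\cF\cap\cB_{Q'}$. All error terms below are uniform in $Q'$. Because $\cG\subseteq\cF$, on $X\times X$
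this factor lies in both $\cB_{Q'}$ and $\cB_{\tilde Q'}$.

Let $\cM$ be the factor generated by the partition into the complement of $B$ and the four sets
$B\cap\{D=i,\tilde D=j\}$. This partition has entropy $o(1)$. By \Eq{cost}, conditioning on $\cM$ therefore
changes entropy rates by $o(1)$. Put
\[
\cC=\cG\vee\cM\,,\qquad\cW=A_{<0}\vee\cC\,.
\]
Both $Y$ and $\tilde Y$ are measurable in $\cB_A\vee\cM$. On $B$, their pasts $Y_{<0}$ and $\tilde Y_{<0}$ are
determined by $\cW$, because all earlier passages through the tower are completed before time $0$.

\emph{Each copy carries the shared information.} Equations (\ref{up}) and (\ref{base}) give
$\beta H_B(a)\le h(A)+o(1)$, and \Eq{low} gives $\beta H_B(a|\cW)\ge h(A|\cC)-o(1)$. Likewise, \Eq{low} gives
\begin{equation}
\label{ylow}
\beta H_B(y)\ge h(Y|\cM)-o(1)\,,
\end{equation}
and \Eq{up} gives $\beta H_B(y|\cW)\le\beta H_B(y|Y_{<0}\vee\cC)\le h(Y|\cC)$. Combining these four estimates
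with \Eq{add}, we obtain
\begin{align*}
\beta\big(I_B(a;\cW)-I_B(y;\cW)\big)
&\le h(A|\cM)-h(Y|\cM)-h(A|\cC)+h(Y|\cC)+o(1)\\
&=h(A|\cB_Y\vee\cM)-h(A|\cB_Y\vee\cM\vee\cG)+o(1)\,.
\end{align*}
As $\cG\subseteq\cB_{Q'}$, \Eq{cost} bounds the last difference by $H(Q'|Y)<1/L$. Since $y$ is a function of
$a$ and $D$, it follows that
\[
I_B(a;\cW|y)\le I_B(a;\cW)+\log2-I_B(y;\cW)\le o(L)\,.
\]
The same argument in the second coordinate gives $I_B(a;\cW|\tilde y)=o(L)$.

\emph{The shared information is small.} Now condition on $B'=B\cap\{D=0,\tilde D=1\}$, which has probability
$\kappa$ within $B$. There $y=0^mu$ and $\tilde y=0^m\tilde u^v$. By \Eq{cond},
\begin{gather}
I_{B'}(a;\cW|u)=o(L)\,,\qquad I_{B'}(a;\cW|\tilde u^v)=o(L)\,, \label{markov}\\
K_{B'}(v|u,\tilde u)=o(L)\,,\qquad\Delta_{B'}(\tilde u)\le8\delta L/\kappa+o(L)\,. \label{base2}
\end{gather}
The two estimates on the left show that $\cW$ hardly helps to predict the erasures:
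\[
K_{B'}(v|\tilde u,\cW)\le K_{B'}(v|u,\tilde u)+I_{B'}(v;\cW|u,\tilde u)
\le K_{B'}(v|u,\tilde u)+I_{B'}(a;\cW|u)=o(L)\,.
\]
Put $J=I_{B'}(a;\cW)$. The second part of \Eq{markov}, followed by \Eq{erasure} with $z=\tilde u$, yields
\[
J=I_{B'}(\tilde u^v;\cW)+o(L)\le(1-p)\big(J+\Delta_{B'}(\tilde u)\big)+o(L)\,.
\]
With \Eq{base2} we conclude that
\begin{equation}
\label{J}
J\le\frac{8\delta}{p\kappa}\,L+o(L)\,.
\end{equation}

It remains to bound $h(\cG)$ in terms of $J$. By Eqs.~(\ref{abramov}), (\ref{ylow}) and (\ref{up}),
\begin{align*}
h(\cG)=h(Q')-h(Q'|\cG)&\le h(Y)-h(Y|\cG)+1/L\\
&\le\beta I_B(y;Y_{<0}\vee\cG)+o(1)\,.
\end{align*}
Conditioned on $B'$, the first coordinate has the law $\mu(\,\cdot\,|B\cap\{D=0\})$ and the second has the law
$\mu(\,\cdot\,|B\cap\{D=1\})$. On $B'$ the words $y,\tilde y$ are functions of $a$, while $\cG$ and the two
pasts are determined by $\cW$. Hence
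\begin{align*}
I_{B\cap\{D=0\}}(y;Y_{<0}\vee\cG)&=I_{B'}(y;Y_{<0}\vee\cG)\le J\,,\\
I_{B\cap\{D=1\}}(y;Y_{<0}\vee\cG)&=I_{B'}(\tilde y;\tilde Y_{<0}\vee\cG)\le J\,.
\end{align*}
So $I_B(y;Y_{<0}\vee\cG)\le J+\log2$. By Eqs.~(\ref{J}) and (\ref{delta}), $h(\cG)<\gamma$ for large $m$.
This establishes \Eq{goal} and completes the proof of \Eq{result}.

The result is sharp in two respects. For positive entropy it fails for $\cF=\cB$, since generic partitions
have $h(Q)>0$. And whenever $h(\cF)>0$, the exceptions to \Eq{result} are dense (Sec.~\ref{access}), so the
generic set cannot be chosen open.

Let us now take $\cF=\cB_P$. \emph{In a K-system, a partition $P$ is non-generating if and only if a generic
partition is complementary to it.} Furthermore, \emph{in every ergodic system a generic pair of partitions
satisfies}
\begin{equation}
\label{pair}
\cB_P\cap\cB_Q=\Pi\,.
\end{equation}
For zero entropy this is Weiss's theorem. For positive entropy a generic $P$ has
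$\Pi\subsetneq\cB_P\subsetneq\cB$ by Sec.~\ref{access}, so \Eq{result} and the Kuratowski--Ulam theorem apply.
This gives a complete classification. \emph{A generic pair is compatible if the entropy is zero, complementary
if the system is a K-system, and incompatible but not complementary in all other cases.}

By Mycielski's theorem \cite[19.1]{Kechris95}, a generic relation on a perfect Polish space holds for all
distinct pairs from some Cantor set. Every K-system thus has continuum many non-trivial, pairwise
complementary binary partitions.

\section{Complementary Projections \\ in Classical Systems}
\label{proj}
A trivial overlap need not entail non-commutativity, since independent factors have commuting projections.
Generic partitions behave differently. We assume $h(\cB)>0$ throughout this section.

\emph{For a generic pair $(P,Q)$, the projections $E_P$ and $E_Q$ have no common eigenvector in their
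invariant subspace}
\begin{equation}
\label{space}
\overline{L^2(\cB_P)+L^2(\cB_Q)}\ominus L^2(\Pi)\,.
\end{equation}
The pair of eigenvalues $(0,0)$ is excluded by the definition of this space, and $(1,1)$ by \Eq{pair}. By
symmetry it remains to exclude $(1,0)$. For this it suffices that $E_PL^2(\cB_Q)$ be dense in $L^2(\cB_P)$.

Fix a generic $P$, so that both $\cB_P$ and its fiber are non-atomic. Let $C\in\cB_P$ and $\eta>0$. By
\Eq{lsc}, the set of $Q$ for which some $g\in L^2(\cB_Q)$ has $\|E_Pg-\chi_C\|<\eta$ is open. To show that it
is dense, take a tower of height $L$ with base $B\in\cB_P$. Let $\tau$ be uniformly distributed on
$\{0,\dots,L-1\}$ and independent of $\cB_P$. The set
\[
S=C\cap\bigcup_{j=0}^{L-r-2}\Phi^j\big(B\cap\{\tau=j\}\big)
\]
has measure at most $1/L$ and return times at least $r+2$. Write the empty message on $S$ into any given $Q$.
Then $g=L\chi_S$ lies in $L^2(\cB_{Q^*})$. The function $E_Pg$ equals $\chi_C$ on the levels
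$0,\dots,L-r-2$ and vanishes elsewhere. Letting $L\to\infty$ proves density. Countably many $C$ and $\eta$,
and the Kuratowski--Ulam theorem, finish the proof.

\emph{For generic $(P_1,\dots,P_n)\in\Part^n$, the tuple $(E_{P_1},\dots,E_{P_n})$ is universal.} To prove
this, fix a polynomial $w$ with rational complex coefficients and $\eta>0$. It suffices to show that
\begin{equation}
\label{norm}
\|w(E_{P_1},\dots,E_{P_n})\|>\|w\|_*-\eta
\end{equation}
on a dense open set. By Sec.~\ref{qm}, there are a finite probability space $\Omega$ and maps
$\pi_j:\Omega\to\{0,1\}^b$ whose conditional expectations $e_j$ satisfy
$\|w(e_1,\dots,e_n)\|>\|w\|_*-\eta$. We shall insert this finite model into an arbitrary tuple at rare times.

By \Eq{spare} we may assume that the $P_j$ are $\cY$-measurable, with $\cY$ independent of $\cN$. For small
$\theta>0$, Sinai's theorem gives an $\cN$-measurable $N:X\to\Omega\cup\{*\}$ with independent iterates, which
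equals $*$ with probability $1-\theta$ and otherwise follows the law of $\Omega$. Put $\pi_j(*)=*$ and
\[
\cC_j=\cY\vee\cB_{\pi_j(N)}\,,\qquad S=\{N_0\ne*,\ N_1=\dots=N_{s-1}=*\}\,,
\]
where $s=r+2+2b$. Write the message $\pi_j(N_0)$ on $S$ into $P_j$, using a tower of height $r$ in $\cY$. The
resulting $P_j^*$ is $\cC_j$-measurable and lies within $2/r+s\theta$ of $P_j$.

Extend functions $g\in L^2(\Omega)$ by $g(*)=0$. Then $Vg=\mu(S)^{-1/2}\chi_S\,g(N_0)$ defines an isometry
$V:L^2(\Omega)\to L^2(\mu)$. Independence gives $E_{\cC_j}Vg=Ve_jg$, and this function is
$\cB_{P_j^*}$-measurable by \Eq{write}. We claim that
\begin{equation}
\label{stable}
E_{P'}Vg\to Ve_jg\qquad\text{as }P'\to P_j^*\,.
\end{equation}
Indeed, $h(N|\cC_j)=H(N_0|\cC_j)$ by independence, so \Eq{cost} yields
\[
H(N_0|\cC_j\vee\cB_{P'})\ge h(N|\cC_j\vee\cB_{P'})\ge H(N_0|\cC_j)-H(P'|P_j^*)\,.
\]
Thus $I(N_0;\cB_{P'}|\cC_j)\to0$. Since $S\in\cC_j$, Pinsker's inequality shows that
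$E_{\cC_j\vee\cB_{P'}}Vg\to Ve_jg$ in $L^2$. Applying $E_{P'}$ and using \Eq{lsc} gives \Eq{stable}.

By induction on the degree, $w(E_{P_1'},\dots,E_{P_n'})Vg\to Vw(e_1,\dots,e_n)g$ as all $P_j'\to P_j^*$.
Therefore \Eq{norm} holds in a neighborhood of $(P_1^*,\dots,P_n^*)$, which proves universality.

In particular, a generic pair has $\|[E_P,E_Q]\|=1/2$, so the space in \Eq{space} is not zero. The spectrum of
$E_PE_QE_P$ is the whole interval $[0,1]$, because projections onto two lines at an angle $\vartheta$
contribute the value $\cos^2\vartheta$. For zero entropy, by contrast, generic projections equal the
identity.

\section{Two Simple Examples}
\label{example}
Consider the Bernoulli shift of independent bits $\alpha_t,\zeta_t$, where $\alpha_t$ is fair and $\zeta_t=0$
with probability $p\in(0,1)$. Let $P=\alpha_0$, and let $Q=\alpha_0\zeta_0$ be its erased version. The
functions $f_T=\prod_{t\in T}(2\alpha_t-1)$, for finite $T\subset\mathbb Z$, form a basis of $L^2(\cB_P)$.
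Put $\rho=(1-p)/(1+p)$. Then $E_Q(2\alpha_t-1)$ equals $1$ if $Q_t=1$ and $-\rho$ if $Q_t=0$. By independence,
\[
E_PE_Qf_T=\rho^{|T|}f_T\,.
\]
Only constants are fixed. So $P$ and $Q$ are complementary, although $d(P,Q)=p/2$ may be arbitrarily small.
This is the mechanism of Sec.~\ref{main} in its simplest form. The pair is not universal, as the spectrum of
$E_PE_QE_P$ is countable.

Next consider the shift of the $\alpha_t$ alone, i.e.~the baker's map, with $P=\alpha_0+\alpha_1\pmod2$. The
record of $P$ determines the state up to a simultaneous flip of all bits. Hence $P$ has full entropy, and no
source of noise independent of $\cB_P$ exists. Nevertheless \Eq{result} applies: the record of a generic
partition decides no non-trivial flip-invariant event.

\section{Related Approaches}
\label{related}
The notions of accessibility, compatibility and complementarity used here are those of \cite{GA06}. Beim
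Graben, Filk and Atmanspacher \cite{GFA13} applied them to sampled harmonic oscillators. Atmanspacher and beim
Graben \cite{AG15} discussed logics obtained by pasting partition algebras along their overlap. Equation
(\ref{pair}) identifies this overlap for generic partitions.

Weiss \cite{Weiss25} studied generic properties of the process defined by one partition, and used Austin's
theorem for density arguments in $\Part$. Besides the inclusion $\Pi\subseteq\cB_Q$, he showed that
$\cF\vee\cB_Q=\cB$ for generic $Q$ if $h(\cF)=h(\cB)<\infty$. These results say that $\cB_Q$ is large, whereas
\Eq{result} limits what it can contain. Taken together, they show that in a K-system of finite entropy a
generic $\cB_Q$ is a lattice complement of any given proper factor of full entropy.

In information theory, G\'acs and K\"orner \cite{GK73} discovered that strongly correlated memoryless sources
may have no common information. Witsenhausen \cite{Wits75} treated this by maximal correlation, and our first
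example is an instance of his computation. Equation (\ref{markov}) is an approximate form of the double Markov
condition of Ahlswede and K\"orner \cite{AK06}. For erasures that are exactly independent, \Eq{erasure} reduces
to a familiar consequence of Shearer's inequality \cite{CGFS86}. What Sec.~\ref{main} adds is the treatment of
arbitrary processes and arbitrary proper factors, with a bound that persists under all sufficiently small
perturbations of the partition.

Our results concern measurable partitions. They do not carry over to every geometrically restricted family.
For an expansive homeomorphism, for instance, all partitions of small diameter generate \cite{Walters82}. Note
also that $E_P$ describes the averaging of a function over what $P$ cannot resolve. It is not an event in phase
space, and the non-commutativity found above does not imply a violation of Bell inequalities by classical
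events.

\section{Summary}
\label{summ}
In an ergodic system, a non-generating partition shares with a generic partition exactly its events of zero
entropy. Generic descriptions are therefore incompatible precisely when the entropy is positive, and
complementary precisely when the system is a K-system.

For positive entropy, the associated projections are also complementary in the Hilbert space sense. On the
closed span of their ranges, with the Pinsker part removed, two of them have no common eigenvector. Any finite
number of them generically generate the universal $\mathrm{C}^*$-algebra of that many projections.

\end{document}
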